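\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Abundance for Nef Classes of Height Zero and Quasi-Amplified Factors of Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nef real divisor class of height zero dominates a non-constant rational function if and only if some plurisubharmonic function for the class is non-constant on its Julia set. Applied to the Green classes of an endomorphism of a smooth projective variety over $\Qb$, this criterion produces a quasi-amplified factor with the same first dynamical degree. The Kawaguchi--Silverman conjecture follows for every endomorphism whose Green class satisfies the criterion, with no hypothesis on the dimension or the canonical class. We also give conditions under which a Salem dynamical degree must come from a surface.
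\end{abstract}

\maketitle

\section{Introduction}

This note concerns the construction of invariant fibrations for endomorphisms of projective varieties. Varieties are defined over $\Qb\subseteq\CC$.

Krieger and Reschke \cite{KR} call a surjective endomorphism $f$ \emph{amplified} if $f^*L-L$ is ample for some line bundle $L$; it is \emph{quasi-amplified} if $f^*L-L$ can be taken big. Let $\lambda_i(f)$ be the dynamical degrees of $f$, and call the ratios $\lambda_i(f)/\lambda_{i-1}(f)$ its \emph{multipliers}. Xie \cite{Xie} showed that $f$ is quasi-amplified exactly when no multiplier equals $1$. The multipliers also govern the arithmetic degree $\alpha_f(x)=\lim\max\{1,h(f^n(x))\}^{1/n}$, where $h$ is an ample height:

\begin{theorem}[\cite{SXY}]\label{SXY}
Let $f$ be a surjective endomorphism of a normal projective variety $X$. If $x\in X(\Qb)$ has a Zariski dense orbit, then $\alpha_f(x)$ is one of the multipliers of $f$ that are at least $1$.
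\end{theorem}

The Kawaguchi--Silverman conjecture \cite{KS1} predicts that $\alpha_f(x)$ is the largest multiplier, $\lambda=\lambda_1(f)$. It would suffice to find a factor of $f$ which retains $\lambda$ and has lost every other multiplier that is at least $1$. The Albanese variety, which is the factor used in \cite{KR}, is often a point. The natural alternative is to look for a fibration attached to a nef class $D^+$ with $f^*D^+=\lambda D^+$; for an automorphism, one adds the corresponding class $D^-$ for $f^{-1}$.

The obstacle is a problem of abundance: nothing guarantees that these classes are related to any linear system. Arguments with eigenclasses have therefore relied on sections supplied from elsewhere. Lesieutre and Satriano \cite{LS} use the bigness of $D^++D^-$ on hyper-K\"ahler varieties, Matsuzawa \cite{Mat} assumes positive Iitaka dimension, and Li and Matsuzawa \cite{LM} assume two effective representatives. Other cases have been reached through the equivariant minimal model program \cite{MZ,MZho}. The recent generalised abundance theorem \cite{OAI} concerns rational adjoint classes $K_X+B+M$ with $K_X+B$ pseudo-effective, whereas eigenclasses are usually irrational and may live on uniruled varieties.

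We prove an abundance criterion that uses heights in place of the canonical class. Let $X$ be smooth and projective of dimension $d$, and let $\ov H$ be a nef adelic $\R$-divisor on $X$. Write $H$ for its numerical class, $\nu$ for the numerical dimension of $H$, and $T$ for its curvature current on $X(\CC)$. (See \S\ref{Heights} below.) Recall that a quasi-plurisubharmonic function $u$ is \emph{$T$-psh} if $T+dd^cu\geq0$.

\begin{definition}\label{Defs}
We say that $\ov H$ has \textbf{height zero} if $\ov H{}^{\nu+1}\cdot\ov A{}^{d-\nu}=0$ for every standard polarization $\ov A$. The \textbf{Julia set} of $\ov H$ is the support $J$ of $T^\nu$. We say that $H$ \textbf{dominates} a divisor class $E$ if $CH-E$ is pseudo-effective for some $C>0$, and that it dominates a rational function if it dominates the divisor of poles.
\end{definition}

\begin{theorem}\label{MainThm}
Let $\ov H$ be a nef adelic $\R$-divisor of height zero on a smooth projective variety $X$. Then the following are equivalent:
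\begin{itemize}
\item[1)] some $T$-psh function on $X(\CC)$ is non-constant on $J$;
\item[2)] $H$ dominates a non-constant function in $\Qb(X)$.
\end{itemize}
\end{theorem}

In particular, the analytic condition (1) is the same at every archimedean place. Without the arithmetic hypotheses, the implication from (1) to (2) fails already on a ruled surface. (See Remark \ref{Ruled} below.)

The proof borrows the variational principle of Szpiro, Ullmo, and Zhang \cite{SUZ}, and the idea of Ullmo \cite{Ull} and Zhang \cite{Zha2} of looking for a discrepancy along a diagonal. Polarizations approaching the boundary of the ample cone appear in the equidistribution theorems of K\"uhne \cite{Kuh} and of Balla\"y and Sombra \cite{BS}. Here a function as in (1) yields sections on $X\times X$ that are too small to be non-zero on the diagonal. The main point is that their normalized order of vanishing stays bounded below, even when their volume tends to zero. Positivity of direct images then turns this vanishing into a rational function. (See \S\ref{Diagonal} and \S\ref{Functions} below.)

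Now let $f$ be a surjective endomorphism of $X$ with $\lambda=\lambda_1(f)>1$. There is always a nef adelic $\R$-divisor $\ov D{}^+$ with $f^*\ov D{}^+=\lambda\ov D{}^+$ and $D^+\neq0$. If $f$ is an automorphism, we obtain $\ov D{}^-$ in the same way from $f^{-1}$ and $\lambda_-=\lambda_1(f^{-1})>1$. By a \textbf{Green class} of $f$ we mean $\ov H=\ov D{}^+$ or, for an automorphism, $\ov H=\ov D{}^++\ov D{}^-$. Green classes always have height zero. (See \S\ref{Green} below.)

\begin{theorem}\label{FactorThm}
Let $\ov H$ be a Green class of a surjective endomorphism $f$ of a smooth projective variety $X$, and suppose that some $T$-psh function is non-constant on $J$. Then there are a normal projective variety $Y$ of positive dimension, a quasi-amplified endomorphism $g$ of $Y$, and a dominant rational map $\pi:X\dashrightarrow Y$ with irreducible general fibers such that
\[\pi\circ f=g\circ\pi\qquad\text{and}\qquad\lambda_1(g)=\lambda.\]
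If $H=D^+$, every multiplier of $g$ is $\lambda$. If $H=D^++D^-$, then $g$ is an automorphism and each of its multipliers is $\lambda$ or $\lambda_-^{-1}$.
\end{theorem}

\begin{corollary}\label{KSCor}
Under the hypotheses of Theorem \ref{FactorThm}, the Kawaguchi--Silverman conjecture holds for $f$. In particular, it holds if $H$ contains a single closed positive current with a positive Lelong number at some point of $J$.
\end{corollary}

Note that the current in Corollary \ref{KSCor} need not be algebraic. For an automorphism, $D^+$ alone contains only one closed positive current \cite{DS2}, so the class of interest is $D^++D^-$. Classes with this uniqueness property are called rigid, and are studied in \cite{LX,SSV}.

The hypothesis of Theorem \ref{FactorThm} can be verified in situations where no linear system is given in advance:

\begin{theorem}\label{SalemThm}
Let $f$ be an automorphism of a smooth projective variety $X$ such that $\lambda_1(f)^2>\lambda_2(f)$ and $\lambda_1(f^{-1})^2>\lambda_2(f^{-1})$. Suppose that $\lambda_1(f)$ is a Salem number of degree at least $6$, and that $D^+\cdot D^-\in H^4(X,\R)$ is proportional to a rational class. Then either the Julia set of $\ov D{}^++\ov D{}^-$ is nowhere dense, or the conclusion of Theorem \ref{FactorThm} holds with $Y$ a surface.
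\end{theorem}

We do not prove the Kawaguchi--Silverman conjecture for all endomorphisms. Our results reduce it, on smooth varieties, to the case in which every $T$-psh function is constant on $J$. That case occurs on abelian varieties (see Remark \ref{Torus} below), and we ask whether it has any other source:

\begin{question}
Let $f$ be an automorphism with $\lambda_1(f)>1$, let $\ov H=\ov D{}^++\ov D{}^-$, and suppose that every $T$-psh function is constant on $J$. Does an iterate of $f$ lift to a generically finite cover of $X$ on whose Albanese variety it induces a map with the same first dynamical degree?
\end{question}

\noindent Theorem \ref{MainThm} is proved in \S2, which contains no dynamics. In \S3 we construct Green classes and deduce Theorem \ref{FactorThm} and Corollary \ref{KSCor}. Theorem \ref{SalemThm} is proved in \S4.

\section{Rational Functions Dominated by Classes of Height Zero}

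\subsection{Adelic Divisors}\label{Heights}

We use adelic $\R$-divisors with continuous Green functions, modulo principal ones \cite{Mor,Zha1}. All data are defined over a number field $K\subseteq\CC$, which we enlarge so that the given place $v$ is complex. Let $c_w>0$ be the weight of a place $w$ in the product formula. For a continuous function $a$ on $X(\CC)$, we obtain $\ov L(a)$ from $\ov L$ by multiplying the norm at $v$ by $e^{-a}$; this adds $dd^ca$ to the curvature.

A \emph{standard polarization} is a positive real combination of pull-backs of the Fubini--Study $\ov{\OO(1)}$ by morphisms to projective spaces, at least one of which is an embedding. We call $\ov H$ \emph{nef} if there is a standard $\ov A$ such that, for all $\eps>0$, the sum $\ov H+\eps\ov A$ is semipositive at every place and has non-negative height on $X(\Qb)$. This includes nef divisors in the usual sense. Arithmetic intersection numbers of nef divisors are non-negative. A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms.

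\begin{theorem}[\cite{Zha1}, \cite{CT}]\label{Arakelov}
Let $\ov L$ be a semipositive adelic $\Q$-divisor with $L$ ample on a smooth projective variety of dimension $n$.
\begin{itemize}
\item[a)] If $\ov L{}^{n+1}>0$, then some multiple of $\ov L$ has a non-zero section of norm at most $1$ at every place.
\item[b)] For any generic sequence $(x_i)$, we have $\ov L{}^{n+1}\leq(n+1)L^n\liminf h_{\ov L}(x_i)$.
\item[c)] If $\ov L$ is nef and $\sigma$ is a non-zero section of an adelic line bundle $\ov N$, then
\[\ov N\cdot\ov L{}^n\geq-\sum_wc_w\int\log\|\sigma\|_w\,c_1(\ov L)_w^n.\]
\end{itemize}
\end{theorem}

Generic sequences of bounded height exist: take preimages of torsion points of $\mathbb G_m^d$ under a finite map $X\to\mathbb P^d$. For such sequences, (b) extends by continuity to nef $\R$-divisors.

\begin{lemma}\label{Bound}
Let $\ov H$ be nef, let $(x_i)$ be a generic sequence of bounded height, and set $c=\limsup h_{\ov H}(x_i)$. Then, for every standard $\ov A$, we have $\ov H{}^j\cdot\ov A{}^{d+1-j}=0$ for $j\geq\nu+2$, and
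\[\ov H{}^{\nu+1}\cdot\ov A{}^{d-\nu}\leq(\nu+1)\,c\,(H^\nu\cdot A^{d-\nu}).\]
\end{lemma}

\begin{proof}
Theorem \ref{Arakelov}(b) gives
\[(\ov H+\eps\ov A)^{d+1}\leq(d+1)\,c\binom d\nu(H^\nu\cdot A^{d-\nu})\,\eps^{d-\nu}+O(\eps^{d-\nu+1}).\]
The left side is a polynomial in $\eps$ with non-negative coefficients. Let $\eps\to0$.
\end{proof}

For the rest of \S2, let $\ov H$ be nef of height zero, let $\ov A$ be as in the definition of nefness, and let $\omega$ be the K\"ahler form of $\ov A$. Choose pull-backs $\ov A_1,\dots,\ov A_k$ of $\ov{\OO(1)}$, including the constituents of $\ov A$, such that
\[\ov H=\sum h_i\ov A_i+\ov\OO(\tau).\]
Here $h_i\in\R$, and $\ov\OO(\tau)$ is the trivial bundle metrized by continuous functions $\tau_w$, almost all zero. For $0<\eps\leq1$, choose $t_i\in[0,\eps]$ so that the coefficients $\ell_i(\eps)$ in
\[\ov L_\eps=\ov H+\eps\Big(\ov A+\sum t_i\ov A_i\Big)=\sum\ell_i(\eps)\ov A_i+\ov\OO(\tau)\]
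are rational. Then $\ov L_\eps$ is a semipositive nef $\Q$-divisor, $L_\eps$ is ample, and $L_\eps^d\asymp\eps^{d-\nu}$. By Lemma \ref{Bound} and the height zero condition, every intersection number of standard polarizations with more than $\nu$ copies of $\ov H$ vanishes. So, for any fixed standard $\ov A_0$,
\begin{equation}\label{Small}
\ov L{}_\eps^{d+1}/L_\eps^d=O(\eps)\qquad\text{and}\qquad(\ov A_0\cdot\ov L{}_\eps^d)/L_\eps^d=O(1).
\end{equation}
Set $\mu_{\eps,w}=c_1(\ov L_\eps)_w^d/L_\eps^d$ and $\mu_\eps=\mu_{\eps,v}$. The positive current $T^{\nu+1}$ has mass zero. Hence $\mu_\eps$ converges in total variation to the probability measure
\[\mu=T^\nu\wedge\omega^{d-\nu}/(H^\nu\cdot A^{d-\nu}).\]
The support of $\mu$ is $J$. Since $T$ has continuous potentials, $\mu$ does not charge pluripolar sets \cite{BT}.

\begin{lemma}\label{AE}
A $T$-psh function that is constant $\mu$-almost everywhere is constant on $J$.
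\end{lemma}

\begin{proof}
We may assume that $\nu>0$. If $u=c$ almost everywhere, then $u\geq c$ on $J$ by upper semicontinuity. By Crofton's formula, for almost every linear section $S\subseteq X$ of dimension $\nu$ we have $u=c$ almost everywhere with respect to $(T|_S)^\nu$. The class $H|_S$ is big and $T|_S$ has bounded potentials, so the domination principle (\cite{BEGZ}, Corollary 2.5) gives $u\leq c$ on $S$. Thus $u\leq c$ Lebesgue-almost everywhere, and hence everywhere.
\end{proof}

\subsection{Vanishing Along the Diagonal}\label{Diagonal}

Let $\Delta\subseteq X\times X$ be the diagonal, and write $L\boxtimes L=p_1^*L+p_2^*L$. Fix a very ample $A_0$ such that $T_X\otimes\OO(A_0)$ is globally generated, and give it a Fubini--Study metric. The following is a Cauchy estimate that is uniform in $\eps$.

\begin{lemma}\label{Cauchy}
Given a continuous function $\psi$ on $X(\CC)$ and $\eta>0$, there is a constant $C$, independent of $\eps$ and $m$, with the following property. Let $s$ be a non-zero section of $m(L_\eps\boxtimes L_\eps)$ that has order $j$ along $\Delta$ and satisfies
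\begin{equation}\label{Norms}
\|s\|_w\leq1\quad(w\neq v),\qquad\log\|s(y,y')\|_v\leq m\max\{\psi(y),\psi(y')\}.
\end{equation}
Then $2mL_\eps+jA_0$ has a non-zero section $\sigma$ on $X$ such that
\[\sum_wc_w\int\log\|\sigma\|_w\,d\mu_{\eps,w}\leq m\Big(c_v\int\psi\,d\mu_\eps+\eta\Big)+Cj.\]
\end{lemma}

\begin{proof}
The leading term of $s$ along $\Delta$ is a non-zero homogeneous polynomial $s_j$ of degree $j$ on $T_X$, with values in $2mL_\eps$. If $\iota$ is an analytic arc with $\iota(0)=y$, then $s_j(\iota'(0))$ is the coefficient of $z^j$ in $s(y,\iota(z))$. Fix generically independent sections $\xi_1,\dots,\xi_d$ of $T_X\otimes\OO(A_0)$, and let $\sigma$ be a non-zero coefficient of the polynomial $(t_1,\dots,t_d)\mapsto s_j(\sum t_i\xi_i)$. At every place, $\|\sigma\|_w$ is at most the supremum of the norm of this polynomial over $|t_i|_w\leq1$.

Given $w$ and $\eta_w>0$, there is a radius $r_w\in(0,1]$ with the following property. For every $y\in X(\CC_w)$, every unit vector $e$ in the fiber of $A_0$ at $y$, and all $|t_i|_w\leq1$, there is an arc $\iota$ on $\{|z|<r_w\}$ such that:
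\begin{itemize}
\item $\iota(0)=y$ and $\iota'(0)=e^{-1}\sum t_i\xi_i(y)$;
\item along $\iota$, each $\ov A_i$ has a frame whose log-norm varies by at most $\eta_w$;
\item along $\iota$, the function $\tau_w$ varies by at most $\eta_w$, and so does $\psi$ if $w=v$.
\end{itemize}
To see this, cover the analytic space at $w$ by finitely many compact charts with \'etale coordinates, and take straight lines in the coordinates. At a finite place, we use that $\tau_w$ is a uniform limit of model functions, each of which is constant on all polydiscs of a sufficiently small radius. At almost all places, $\tau_w=0$, and $X$, the $A_i$, and the $\xi_i$ extend to a smooth model inducing the metrics. There we may take $\eta_w=0$ and $r_w=1$, by using an arc inside the residue class of $y$.

The coefficients $\ell_i(\eps)$ are bounded. So Cauchy's inequality along $\iota$ gives
\[\log\|\sigma(y)\|_w\leq C_0m\eta_w+j\log(1/r_w)\qquad(w\neq v),\]
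and the same bound with an added term $m\psi(y)$ at $v$. Here $C_0$ depends only on the bound for the $\ell_i(\eps)$. These estimates extend by density to the Berkovich spaces. Choose the finitely many non-zero $\eta_w$ so that $C_0\sum c_w\eta_w\leq\eta$, and integrate.
\end{proof}

\begin{proposition}\label{DiagProp}
Suppose that some $T$-psh function is non-constant on $J$. Then there is a constant $c>0$ such that, for all small $\eps$, some effective $\Q$-divisor $G_\eps\sim_\Q L_\eps\boxtimes L_\eps$ has multiplicity at least $c$ along $\Delta$.
\end{proposition}

\begin{proof}
After truncating from below, scaling down, and adding a constant, we have a $T$-psh function $u$ with $0\leq u\leq1$ that is non-constant on $J$. Set $I=\int u\,d\mu$. By Lemma \ref{AE},
\[\beta=\iint\max\{u(y),u(y')\}\,d\mu\,d\mu-I=\frac12\iint|u(y)-u(y')|\,d\mu\,d\mu>0.\]
Set $b=I+\beta/2$, and fix $\delta\in(0,1)$ with $(1-\delta)^{2d}(I+\beta)>b$. Since $u$ is upper semicontinuous, there is a continuous function $u^*>u$ with $\int u^*d\mu\leq I+\beta/4$.

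The function $u$ is bounded, so it is a decreasing limit of continuous $(T+\eps\omega)$-psh functions \cite{BK}. By compactness one of these, say $u_\eps$, satisfies $u\leq u_\eps\leq u^*$. Set
\[a(y,y')=\max\{u_\eps(y),u_\eps(y')\},\qquad\ov M=\ov L_\eps\boxtimes\ov L_\eps,\qquad n=2d,\]
and let $\Omega$ be the curvature of $\ov M$ at $v$. Then $a$ is $\Omega$-psh, and
\[\Omega+\delta\,dd^ca=(1-\delta)\Omega+\delta(\Omega+dd^ca).\]
Since $a\geq0$ and $\ov M{}^{n+1}\geq0$, it follows that
\begin{align*}
\ov M(\delta a-\delta b)^{n+1}&=\ov M{}^{n+1}+c_v\delta\sum_{i=0}^n\int(a-b)\,(\Omega+\delta\,dd^ca)^i\wedge\Omega^{n-i}\\
&\geq c_v\delta(n+1)M^n\Big((1-\delta)^n\iint\max\{u(y),u(y')\}\,d\mu_\eps\,d\mu_\eps-b\Big).
\end{align*}
This is positive for small $\eps$. So Theorem \ref{Arakelov}(a) provides a non-zero section $s$ of some $mM$ that satisfies \eqref{Norms} with $\psi=\delta(u^*-b)$. Note that $\psi$ does not depend on $\eps$, and that $\int\psi\,d\mu\leq-\delta\beta/4$.

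Let $j$ be the order of $s$ along $\Delta$, and apply Lemma \ref{Cauchy} with $\eta=c_v\delta\beta/8$. Theorem \ref{Arakelov}(c), applied to the resulting section $\sigma$, gives
\[\frac{2m\,\ov L{}_\eps^{d+1}+j\,\ov A_0\cdot\ov L{}_\eps^d}{L_\eps^d}\geq m\Big(\frac{c_v\delta\beta}8-o(1)\Big)-Cj\]
as $\eps\to0$. By \eqref{Small}, the left side is $O(m\eps+j)$. So $j/m$ is bounded below by a positive constant, and we take $G_\eps=\frac1m\operatorname{div}(s)$.
\end{proof}

\subsection{From the Diagonal to Rational Functions}\label{Functions}

\begin{theorem}[\cite{PT}; \cite{HPS}, Theorem 21.1 and Proposition 25.1]\label{Direct}
Let $p:Z\to U$ be a projective surjective morphism of complex manifolds, and let $B$ be a line bundle on $Z$ with a singular metric $h$ of semipositive curvature. If $p_*(\omega_{Z/U}\otimes B\otimes\mathcal J(h))$ is non-zero, then its $L^2$ metric induces a singular metric of semipositive curvature on its determinant.
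\end{theorem}

\begin{proposition}\label{FunProp}
If the conclusion of Proposition \ref{DiagProp} holds, then $H$ dominates a non-constant function in $\Qb(X)$.
\end{proposition}

\begin{proof}
Fix an integer $t\geq d/c$, and a divisor $B$ such that $B-tL_\eps-dA_0$ is ample for all $\eps$. Set $V=H^0(X,K_X+B)$. Since $\Delta$ has codimension $d$, the multiplier ideal $\mathcal J(tG_\eps)$ is contained in the ideal of $\Delta$ (\cite{Laz}, \S9.3). Consider
\[\mathcal F=p_{1*}\big(p_2^*\OO(K_X+B)\otimes\mathcal J(tG_\eps)\big)\subseteq V\otimes\OO_X.\]
By generic restriction of multiplier ideals (\cite{Laz}, Theorem 9.5.35) and generic base change, the fiber of $\mathcal F$ at a general point $y$ is
\[V_y=H^0\big(X,\OO(K_X+B)\otimes\mathcal J(tG_\eps|_{\{y\}\times X})\big).\]
The sheaf on the right is globally generated (\cite{Laz}, Proposition 9.4.26), so $V_y\neq0$. Every element of $V_y$ vanishes at $y$. Hence the map $y\mapsto V_y$ to a Grassmannian of $V$ is non-constant. Its Pl\"ucker coordinates give a positive-dimensional linear system in the class $M_\eps=-c_1(\mathcal F)$.

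Now write
\[p_2^*B\sim_\Q tG_\eps+p_2^*(B-tL_\eps)-t\,p_1^*L_\eps,\]
and choose a K\"ahler form $\theta$ in the class $L_\eps$. We obtain a singular metric $h$ on $p_2^*B$ with $\mathcal J(h)=\mathcal J(tG_\eps)$ and with curvature at least $-t\,p_1^*\theta$. Over a ball in the first factor, twisting by a potential of $t\theta$ makes $h$ semipositive, and it twists the $L^2$ metric on $\mathcal F$ by the same potential. So Theorem \ref{Direct} shows that $\det\mathcal F$ has a metric with curvature at least $-t\operatorname{rk}(\mathcal F)\,\theta$. Thus $t\dim(V)L_\eps-M_\eps$ is pseudo-effective.

The classes $M_\eps$ are integral, effective, and of bounded degree. So one numerical class $M$ occurs for a sequence $\eps\to0$. Then $H$ dominates $M$, and hence dominates the ratio of two independent sections of the corresponding line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
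(1 $\Rightarrow$ 2) Combine Propositions \ref{DiagProp} and \ref{FunProp}.

(2 $\Rightarrow$ 1) Let $\varphi$ be a non-constant function with polar divisor $E$, and let $S$ be a closed positive current in the class $CH-E$. Write $S+[E]=C(T+dd^cu)$. Then $u$ is $T$-psh, and so is $u+C^{-1}\log|\varphi-z|$ for every $z\in\CC$. If all of these functions were constant on $J$, then $|\varphi|$, $|\varphi-1|$, and $|\varphi-\sqrt{-1}|$ would be constant $\mu$-almost everywhere. So $\mu$ would be carried by a level set of $\varphi$, which is pluripolar.
\end{proof}

\begin{remark}\label{Ruled}
Let $M$ be a non-torsion line bundle of degree zero on an elliptic curve, let $X=\mathbb P(\OO\oplus M)$, and let $H$ be the class of either of the two distinguished sections. The flat unitary structure on $M$ and the Fubini--Study form on the fibers define a smooth semipositive form $T$ in $H$ with full support. Small multiples of smooth rotation-invariant functions on $\mathbb P^1$ define $T$-psh functions on $X$. But the two sections are the only irreducible curves of degree zero for $H$, and no non-constant function has its divisor supported on them. So (1) holds for this current $T$, and (2) fails.
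\end{remark}

\section{Factors Induced by Green Classes}

For products of divisor classes on a projective variety, we write $\alpha\equiv\alpha'$ if $\alpha$ and $\alpha'$ have the same intersection with every product of divisor classes of complementary degree. Pull-back by a surjective endomorphism preserves this relation. Note that a product of nef classes is $\equiv0$ as soon as it has degree zero for one ample class.

\subsection{Consequences of the Hodge Index Theorem}

The next lemma is a variant of one of Dinh and Sibony \cite{DS1}.

\begin{lemma}\label{Hodge}
On a projective variety of dimension $d$, let $\Theta$ be a product of $k\leq d-1$ nef classes. Let $x$ and $y$ be real divisor classes with $y$ nef, $y\Theta\not\equiv0$, and $x^2\Theta\equiv xy\Theta\equiv y^2\Theta\equiv0$. Then $x\Theta\equiv c\,y\Theta$ for some $c\in\R$.
\end{lemma}

\begin{proof}
Set $n=d-k-1$; we may assume that $n\geq1$. For ample $A_1,\dots,A_n$, let
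\[c=(x\Theta A_1\cdots A_n)/(y\Theta A_1\cdots A_n).\]
By the Hodge Index Theorem, the form $Q(z,z')=zz'\Theta A_2\cdots A_n$ has at most one positive eigenvalue. The class $x-cy$ is isotropic, and it is orthogonal to the class $y+A_1$, which has positive square. So $x-cy$ lies in the kernel of $Q$. Thus $c$ does not depend on $A_1$ and, by symmetry, it is constant.
\end{proof}

\begin{lemma}\label{Monomial}
Let $f$ be an automorphism of a projective variety, and let $D^\pm$ be nef classes with $f^*D^+=\lambda D^+$ and $f^*D^-=\lambda_-^{-1}D^-$, where $\lambda,\lambda_->1$. If $D^++D^-$ has numerical dimension $\nu$, then there is exactly one pair $(a,b)$ with $a+b=\nu$ and $(D^+)^a(D^-)^b\not\equiv0$.
\end{lemma}

\begin{proof}
By the Khovanskii--Teissier inequalities, the possible values of $a$ form an interval. If it contains $a$ and $a+1$, set $\Theta=(D^+)^a(D^-)^{\nu-a-1}$. Lemma \ref{Hodge} shows that $D^+\Theta$ and $D^-\Theta$ are proportional. But they are non-zero eigenvectors of $f^*$ with different eigenvalues.
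\end{proof}

\subsection{Green Classes}\label{Green}

\begin{proposition}\label{GreenProp}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$ with $\lambda=\lambda_1(f)>1$. Then there is a nef adelic $\R$-divisor $\ov D{}^+$ with $D^+\neq0$ and $f^*\ov D{}^+=\lambda\ov D{}^+$. Moreover, every Green class of $f$ has height zero.
\end{proposition}

\begin{proof}
The action of $f^*$ on $\Pic(X)$ satisfies a monic integer polynomial, and its eigenvalues on $\Pic^0(X)_\R$ have modulus at most $\sqrt\lambda$. (See \cite{KS2}, Lemma 19, and \cite{SXY}, \S2.) So the iterated pull-backs of a very ample class $A$ span a finite-dimensional space $P\subseteq\Pic(X)_\R$. Choose a very ample basis $A=A_1,\dots,A_k$ of $P$, with Fubini--Study metrics. Let $\mathcal B$ be the Banach space of families $(\tau_w)$ of continuous functions indexed by a sufficiently large finite set of places. On divisors $\sum h_i\ov A_i+\ov\OO(\tau)$, pull-back by $f$ acts as a block-triangular operator on $P\oplus\mathcal B$, with norm $1$ on $\mathcal B$. Hence $P\oplus\mathcal B$ is the direct sum of a finite-dimensional invariant subspace and a closed invariant subspace on which the spectral radius is at most $1$.

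Let $\ell$ be such that the numerical class of $(f^n)^*A$ has size $\asymp n^\ell\lambda^n$. By the Jordan form, the Ces\`aro means $\ov D_N$ of the sequence $(f^n)^*\ov A/(n^\ell\lambda^n)$ converge to a vector $\ov D{}^+$ with $f^*\ov D{}^+=\lambda\ov D{}^+$. The degrees of the $D_N$ are bounded away from zero, so $D^+\neq0$. Write $\ov D{}^+-\ov D_N=\sum h_{i,N}\ov A_i+\ov\OO(\tau_N)$. For $\eps>0$, the identity
\[\ov D{}^++\eps\sum\ov A_i=\Big(\ov D_N+\sum(\eps+h_{i,N})\ov A_i\Big)+\ov\OO(\tau_N)\]
exhibits the left side as a uniform limit of semipositive metrics with non-negative heights. So $\ov D{}^+$ is nef.

Suppose that $\ov H=\ov D{}^+$. In Lemma \ref{Bound}, we may replace each $x_i$ by a preimage under $f^n$; since $f$ is finite, the new sequence is again generic and of bounded height. This divides $c$ by $\lambda^n$, so $\ov H$ has height zero.

Suppose that $\ov H=\ov D{}^++\ov D{}^-$, and let $(a,b)$ be as in Lemma \ref{Monomial}. Given a standard $\ov A$, apply Lemma \ref{Bound} to $(f^{-n})^*\ov A$. For $i+j=\nu+1$ we get
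\[(\lambda^i\lambda_-^{-j})^n\,(\ov D{}^+)^i(\ov D{}^-)^j\,\ov A{}^{d-\nu}\leq C\,(\lambda^a\lambda_-^{-b})^n\qquad\text{for all }n\in\Z.\]
If the intersection number on the left were non-zero, then $\lambda^{i-a}=\lambda_-^{j-b}$. This is impossible, because the two exponents are integers whose sum is $1$.
\end{proof}

\subsection{Construction of the Factor}

\begin{proof}[Proof of Theorem \ref{FactorThm}]
Let $\mathcal K\subseteq\Qb(X)$ be the set of functions dominated by $H$. It is a field, since the zeros and poles of a function are linearly equivalent. It is algebraically closed in $\Qb(X)$, since the poles of a root of a monic polynomial are bounded by the poles of the coefficients. It satisfies $f^*\mathcal K\subseteq\mathcal K$, since $H$ dominates $f^*H$. By Theorem \ref{MainThm} and Proposition \ref{GreenProp}, it has transcendence degree $e\geq1$. So $\mathcal K$ defines a map $\pi:X\dashrightarrow Y$ with irreducible general fibers, and $f$ descends to a dominant rational self-map $g$ of $Y$.

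We make $g$ regular by a standard use of Chow varieties. (Compare \cite{Nak2}.) Let $F_y$ be the closure of a general fiber, and take for $Y$ the normalization of the closure of the set of cycles $[F_y]$ in the Chow variety of $X$. Since $f$ is finite, $f_*[F_y]=k[F_{g(y)}]$ for a fixed $k$ and general $y$. Push-forward of cycles defines a morphism from $Y$ onto the closure of the set of cycles $k[F_y]$, and the normalization of that closure is again $Y$. So $g$ is a morphism, and it is an automorphism if $f$ is.

The map $f\times g$ induces an endomorphism, still denoted by $f$, of the normalized graph $\Gamma$ of $\pi$. We compute on $\Gamma$, where $H$ still has numerical dimension $\nu$. Let $A$ be very ample on $\Gamma$, and let $P$ be the pull-back of a very ample class on $Y$. The ratios of the projective coordinates on $Y$ lie in $\mathcal K$, so $H$ dominates $P$. It follows that $e\leq\nu$, and that every product of $\nu+1$ classes chosen from $P$ and $H$ is $\equiv0$. On a general linear section of dimension $\nu$, the class $H$ is big and so dominates $A$. Hence
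\begin{equation}\label{NonZero}
P^iH^{\nu-i}\not\equiv0\qquad(0\leq i\leq e).
\end{equation}

Suppose that $H=D^+$. Repeated use of Lemma \ref{Hodge} and \eqref{NonZero} gives $P^eH^{\nu-e}\equiv cH^\nu$ with $c>0$. Applying $f^*$, we find that $\deg(g)=\lambda^e$. The $e$ multipliers of $g$ have product $\deg(g)$, and each is at most $\lambda_1(g)\leq\lambda$. So they are all equal to $\lambda$.

Suppose that $H=D^++D^-$, and let $(a,b)$ be as in Lemma \ref{Monomial}. By \eqref{NonZero}, there is a product $\Theta=(D^+)^{a'}(D^-)^{b'}A^{d-\nu}$ with $a'+b'=\nu-e$ and $P^e\Theta>0$. Then $H^e\Theta>0$, so the integers $p=a-a'$ and $q=b-b'$ are non-negative; their sum is $e$. For $n\in\Z$, set $P_n=(f^n)^*P$ and $H_n=(f^n)^*H$. Then $CH_n-P_n$ is pseudo-effective for a constant $C$ independent of $n$. So
\[0<P^e\Theta=P_n^e\Theta\leq C^eH_n^e\Theta=C^e(\lambda^p\lambda_-^{-q})^nH^e\Theta\qquad(n\in\Z).\]
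Therefore $\lambda^p=\lambda_-^q$. In particular $p,q\geq1$, and $P_n^{e-1}H_n\Theta$ is bounded.

Siu's inequality (\cite{Laz}, Theorem 2.2.15), applied on complete intersections approximating $\Theta$, gives
\[(P_n^e\Theta)(H_n\Pi\Theta)\leq e\,(P_n^{e-1}H_n\Theta)(P_n\Pi\Theta)\]
for every product $\Pi$ of $e-1$ nef classes. So $P_n\Pi\Theta\asymp H_n\Pi\Theta$, uniformly in $n$ and $\Pi$. Thus, for $0\leq j\leq e$ and $n\geq0$,
\[P_n^jP^{e-j}\Theta\asymp H_n^jH^{e-j}\Theta\asymp\big(\lambda^{\min\{j,p\}}\lambda_-^{-\max\{j-p,0\}}\big)^n.\]
The left side is a constant multiple of the $j$-th degree of $g^n$. So $g$ has the multiplier $\lambda$ with multiplicity $p$, and the multiplier $\lambda_-^{-1}$ with multiplicity $q$.

In both cases no multiplier equals $1$, so $g$ is quasi-amplified by \cite{Xie}, Theorem 1.4.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KSCor}]
Arithmetic degrees of endomorphisms exist, and are at most the first dynamical degree \cite{KS2}. Let $x\in X(\Qb)$ have a dense orbit. Any lift of $x$ to $\Gamma$ has a dense orbit, and so does its image $y\in Y(\Qb)$. Theorems \ref{SXY} and \ref{FactorThm} give $\alpha_g(y)=\lambda$. For infinitely many $n$, the point $f^n(x)$ lies in the domain of $\pi$; for these $n$, we have $h(g^n(y))\leq Ch(f^n(x))+C$. So $\alpha_f(x)=\lambda$.

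Finally, if $T+dd^cu\geq0$ has a positive Lelong number at a point of $J$, then $u=-\infty$ there. Since $J$ is not pluripolar, $u$ is non-constant on $J$.
\end{proof}

\begin{remark}\label{Torus}
Let $E$ be an elliptic curve, and let $f$ act on $E^3$ by a matrix in $\operatorname{SL}_3(\Z)$ whose characteristic polynomial is irreducible with three positive roots. For $H=D^++D^-$, the current $T$ is a constant form whose kernel is the middle eigenline. A $T$-psh function is constant on each translate of this line, by Liouville's theorem. The foliation by these translates is ergodic, so the function is constant. Thus the hypothesis of Theorem \ref{FactorThm} is not automatic.
\end{remark}

\section{Salem Numbers and Surface Factors}

In this section $f$ is as in Theorem \ref{SalemThm}, $H=D^++D^-$, and $r\geq6$ is the degree of $\lambda$. Fix a very ample class $A$.

\subsection{The Lorentzian Cone}

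Since $\lambda^2>\lambda_2(f)$, any two $\lambda$-eigenclasses in $N^1(X)_\R$ have product zero in $H^4(X,\R)$. By the Hodge Index Theorem, the $\lambda$-eigenspace is the line spanned by $D^+$. The same holds for $D^-$, and $\gamma=D^+D^-\not\equiv0$. So $\nu=2$. Since $\gamma$ spans a rational line, its eigenvalue $\lambda/\lambda_-$ is a positive rational algebraic unit, and $\lambda_-=\lambda$. We rescale $D^\pm$ so that both are defined over $\Q(\lambda)$ and $\gamma$ is rational; this does not change $J$.

For each conjugate $\theta$ of $\lambda$, let $D_\theta\in N^1(X)_\CC$ be the corresponding conjugate of $D^+$. Let $V\subseteq N^1(X)_\R$ be the $r$-dimensional space of real classes in their span. Conjugating the relations among $D^+$, $D^-$, and $\gamma$, we get
\begin{equation}\label{Relations}
D_\theta^2=0,\qquad D_\theta D_{1/\theta}\in\CC^*\gamma,\qquad D_\theta\gamma=0.
\end{equation}

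\begin{lemma}\label{Cone}
There is a symmetric form $q$ of signature $(1,r-1)$ on $V$ such that $LL'\equiv q(L,L')\gamma$ for all $L,L'\in V$. Every class in the cone
\[\mathcal C=\{L\in V\mid q(L,L)\geq0,\ q(L,H)\geq0\}\]
is pseudo-effective.
\end{lemma}

\begin{proof}
Let $X'\to X$ be a birational morphism with $X'$ smooth and projective. If $\theta\neq\lambda^{\pm1}$, then $|\theta|=1$, so $D_{1/\theta}$ is the complex conjugate of $D_\theta$. Let $x$ be the real or imaginary part of $D_\theta$. By \eqref{Relations}, Lemma \ref{Hodge} applies on $X'$ with $\Theta=y=tD^++D^-$ for every $t>0$. Using two values of $t$, we find that $D_\theta D^+\equiv c\gamma$ on $X'$ for some $c\in\CC$. This relation then holds on $X$, where applying $f^*$ shows that $c=0$. The relation $\equiv$ is defined over $\Q$, so conjugation gives $D_\theta D_{\theta'}\equiv0$ on $X'$ whenever $\theta\theta'\neq1$. Together with \eqref{Relations}, this defines a non-degenerate form $q$ that is independent of $X'$. It has signature $(1,r-1)$, by the Hodge Index Theorem and the equality $q(H,H)=2$.

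Given ample classes $A_1,\dots,A_{d-1}$ on $X'$, the Lorentzian form $zz'A_2\cdots A_{d-1}$ restricts on $V$ to a positive multiple of $q$. The cone $\mathcal C$ therefore lies in the same closed half of its positive cone as $H$ and $A_1$. So $LA_1\cdots A_{d-1}\geq0$ for $L\in\mathcal C$. By \cite{BDPP}, these inequalities for all $X'$ imply that $L$ is pseudo-effective.
\end{proof}

\begin{lemma}\label{Movable}
Suppose that $H$ dominates no non-constant function. Then every $L\in\mathcal C$ with $q(L,L)=0$ is nef on a very general two-dimensional linear section of $X$.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor dominated by $H$. All of the divisors $f^n(E)$ are dominated by $H$, and their classes generate a finitely generated subgroup of $\Pic(X)$. If they were distinct, a linear equivalence among them would give a non-constant dominated function. So $E$ is periodic. We have
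\[0\leq ED^+\big((f^n)^*A\big)^{d-2}\leq C\gamma\big((f^n)^*A\big)^{d-2}=C\gamma A^{d-2}\qquad(n\in\Z).\]
When $n$ is a multiple of the period, the second term equals $\lambda^{-n}ED^+A^{d-2}$. So $ED^+\equiv0$ and, by conjugation, $EL'\equiv0$ for every $L'\in V$.

Let $L=M+N$ be the divisorial Zariski decomposition \cite{Nak1}. Thus $N$ is effective, and $M$ is a limit of positive multiples of classes of linear systems without fixed components. In particular, $M$ is nef on a very general two-dimensional linear section. Since $H$ is interior to $\mathcal C$, it dominates $L$, and hence it dominates every component of $N$. So $NL\equiv NH\equiv0$, and
\[0\leq M^2A^{d-2}=N^2A^{d-2}.\]
As $H^2A^{d-2}>0$, the Hodge Index Theorem forces $N=0$.
\end{proof}

\subsection{A Rank Obstruction}

If all $T$-psh functions are constant on an open set, then the form $q$ must be approximated there by determinants of $2\times2$ Hermitian matrices. This is where the degree of $\lambda$ enters.

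\begin{proof}[Proof of Theorem \ref{SalemThm}]
If some $T$-psh function is non-constant on $J$, then Theorem \ref{FactorThm} applies, and its proof shows that $2\leq\dim(Y)\leq\nu=2$. So suppose, for a contradiction, that $J$ contains a coordinate ball $U$ and that every $T$-psh function is constant on $J$. By Theorem \ref{MainThm}, Lemma \ref{Movable} applies.

Given $L\in\mathcal C$, choose $k>0$ with $kH-L\in\mathcal C$. By Lemma \ref{Cone}, there are closed positive currents $S$ in $L$ and $S'$ in $kH-L$. Then $S+S'=k(T+dd^cu)$ for a $T$-psh function $u$, so $S+S'=kT$ on $U$. Hence $T_L=S|_U$ does not depend on the choice of $S$. It has continuous potentials, because two psh functions with continuous sum are both continuous. The map $L\mapsto T_L$ is additive and homogeneous on $\mathcal C$, so it extends linearly to $V$.

We claim that $T_L\wedge T_L=0$ if $L\in\mathcal C$ is isotropic. For almost every two-dimensional linear section $\Sigma$, the restriction $S|_\Sigma$ is defined and lies in the nef class $L|_\Sigma$. The mass of its non-pluripolar square is then at most $L^2\cdot\Sigma=0$ (\cite{BEGZ}, \S1). The claim follows from Crofton's formula.

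Since $U$ lies in the support of $T^2$, there are a test function $\rho\geq0$ on $U$ and a product $\omega_0$ of $d-2$ of the forms $\sqrt{-1}\,dz_j\wedge d\ov z_j$ such that $\int\rho\,T^2\wedge\omega_0>0$. Let $T_L^\delta$ be the convolution of $T_L$ with a standard mollifier of radius $\delta$. For each point $z$ in the support of $\rho$, let $Q_z^\delta(L)$ be the density of $(T_L^\delta)^2\wedge\omega_0$ at $z$. Up to a constant, this is the determinant of a $2\times2$ Hermitian matrix that depends linearly on $L$. So $Q_z^\delta$ is a quadratic form on $V$ of rank at most $4$, and it is non-negative on $\mathcal C$.

A quadratic form that vanishes on the boundary of $\mathcal C$ is a multiple of $q$, and finitely many boundary classes $L_1,\dots,L_s$ suffice to test this. Since $q$ has rank $r>4$, no non-zero form of rank at most $4$ vanishes at all of the $L_i$. Such forms make up a closed cone, so by compactness there is a constant $C$ such that
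\[|Q(H)|\leq C\sum_i|Q(L_i)|\]
for every quadratic form $Q$ of rank at most $4$. Apply this to $Q_z^\delta$, integrate against $\rho$, and let $\delta\to0$. The potentials converge locally uniformly, so the wedge products converge \cite{BT}. We obtain
\[0<\int\rho\,T^2\wedge\omega_0\leq C\sum_i\int\rho\,T_{L_i}^2\wedge\omega_0=0,\]
which is the desired contradiction.
\end{proof}

\end{document}
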